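\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defini}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\ZFm}{\mathrm{ZF}^{-}}
\newcommand{\COMP}{\mathrm{COMP}^{\mathrm{ITRM}}_{\alpha}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Resetting $\alpha$-Register Machines and ZF$^{-}$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carl showed that an exponentially closed ordinal $\alpha$ satisfies $L_\alpha\models\ZFm$ if and only if the subsets of $\alpha$ computable by resetting $\alpha$-register machines are exactly those in $L_{\alpha+1}$. We give a short, self-contained proof. The main tool is a three-step program that solves every decidable well-founded game whose moves are computably bounded. It replaces both the simulation of $\alpha$-recursion and the stack algorithm for truth on which the original proof depends.
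\end{abstract}

\section{Introduction}

Infinite Time Register Machines (ITRMs), due to Koepke and Miller \cite{KM}, are a register counterpart of the Turing machines of Hamkins and Lewis \cite{HL}. Their registers hold natural numbers. Koepke and Siders \cite{ORM} allowed arbitrary ordinals instead, and Koepke \cite{K1} proposed the intermediate model in which the contents stay below an ordinal $\alpha$. Extending work in \cite{C}, Carl \cite{C1} proved that for exponentially closed $\alpha$ these machines compute exactly the subsets of $\alpha$ definable over $L_\alpha$ if and only if $L_\alpha\models\ZFm$. For later developments, see \cite{C2}.

The model is as follows. An $\alpha$-ITRM runs a finite program whose instructions clear, increment or copy a register, or jump if two registers agree. (The Boolean jump conditions of \cite{C1} may be allowed too; this affects nothing below.) A \emph{configuration} consists of the active line and the register contents, which are ordinals below $\alpha$. At a limit time, each component is the inferior limit of its earlier values, except that a register with inferior limit $\alpha$ \emph{overflows} and receives the value $0$. A halting configuration is repeated forever.

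The proof in \cite{C1} has three parts. The first shows, under $\ZFm$, that computations are short and definable. The second shows that definable sets are computable; it imports a simulation theorem of Koepke and Seyfferth \cite{KS}, transferred to register machines in \cite{C}. The third shows that truth in $L_\alpha$ is computable when $\ZFm$ fails; it imports from \cite{C} an algorithm with two synchronized stacks, arranged so that their codes behave continuously at limits.

We derive the second and third parts from one elementary lemma, Lemma \ref{search}. It performs a depth-first search with one register for the current node and one for the candidate child. Children have larger codes than their parents, so a subsearch never lowers either register below its starting point, and the liminf-rule restores both. No continuity of the coding is needed. For the first part we keep the plan of \cite{C1}, but replace its system of auxiliary functions by a single recursion that defines the run itself.

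Several ideas are borrowed. Recovering a stack as an inferior limit, and the looping criterion, come from \cite{KM}. Lemma \ref{search} is a relative of the recursion theorem of \cite{ORM}, which treats recursion along the ordinals and is also used there to compute bounded truth. Naming constructible sets by ramified terms is classical. Bounding halting times by counting zero registers is Koepke's idea \cite{K1}, adapted to $\ZFm$ in \cite{C1}, where the definability argument is credited in part to Schlicht. Cutting an unbounded search into pieces by a cofinal function, and the final diagonalization, are taken from \cite{C,C1}. No theorem of these works is assumed below.

\section{$\alpha$-ITRMs and ZF$^{-}$}

Fix an infinite ordinal $\alpha$ closed under exponentiation, and hence under addition and multiplication. \emph{Computable} and \emph{decidable} refer to $\alpha$-ITRM-programs that halt on all inputs and may use parameters below $\alpha$. (By the pairing function below, one parameter is as good as finitely many.) The set of decidable subsets of $\alpha$ is $\COMP$. As in \cite{GHJ}, $\ZFm$ is ZF without Power Set, formulated with Separation and Collection. \emph{Definable} means definable over $L_\alpha$ with parameters.

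\begin{thm}[Carl \cite{C1}]\label{main}
$L_\alpha\models\ZFm$ if and only if $\COMP=L_{\alpha+1}\cap\Pow(\alpha)$.
\end{thm}

The implication from left to right is Theorem \ref{left}, and its converse is Theorem \ref{right}.

\subsection{Definability and halting times}

In this subsection, assume $L_\alpha\models\ZFm$ and fix a program with $n$ registers. Write $c_t$ for the configuration at time $t$ of the run from $c$, so that $c_{s+t}=(c_s)_t$. Using base $\alpha$, we identify the times below $\alpha^k$ with the $k$-tuples of ordinals below $\alpha$, ordered lexicographically.

\begin{lemma}\label{definable}
For each $k\in\omega$, the map $(c,t)\mapsto c_t$ for $t<\alpha^k$ is definable.
\end{lemma}
\begin{proof}
This is trivial for $k=0$. Assume it for $k$, and put $d_\xi=c_{\alpha^k\xi}$ for $\xi<\alpha$. Since $c_{\alpha^k\eta+t}=(d_\eta)_t$, the whole run before time $\alpha^k\xi$ is uniformly definable from $(d_\eta:\eta<\xi)$. Hence so is $d_\xi$, because the rules of the machine are first-order: an inferior limit exceeds $r$ exactly when the values eventually exceed $r$, and an overflow means that this holds for every $r<\alpha$. The recursion theorem of $\ZFm$, applied in $L_\alpha$, shows that $(c,\xi)\mapsto d_\xi$ is definable. So $(c,\xi,t)\mapsto(d_\xi)_t$ is definable for $t<\alpha^k$, which is the claim for $k+1$.
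\end{proof}

\begin{lemma}\label{overflow}
If the run from $c$ halts, with halting time at least $\alpha^{k+1}$, then some register overflows at time $\alpha^{k+1}$.
\end{lemma}
\begin{proof}
Suppose not, and let $d=c_{\alpha^{k+1}}$. For each component $i$ and each $r<d(i)$ there is $\xi<\alpha$ such that $c_t(i)>r$ on $[\alpha^k\xi,\alpha^{k+1})$. By Lemma \ref{definable} and Collection, one $\xi_0$ serves for all $i$ and $r$. Thus $c_t\geq d$ componentwise on $[\alpha^k\xi_0,\alpha^{k+1})$, and each component $i$ takes the value $d(i)$ cofinally often below $\alpha^{k+1}$.

Let $\xi_{j+1}>\xi_j$ be least such that each component $i$ takes the value $d(i)$ somewhere in $[\alpha^k\xi_j,\alpha^k\xi_{j+1})$. This sequence is definable, so $\xi=\sup_{j<\omega}\xi_j<\alpha$. By the liminf-rule, $c_{\alpha^k\xi}=d$; in particular, $d$ is not halting. So the run from $d$ returns to $d$ after $\alpha^{k+1}$ steps without going below $d$ in any component. By induction and the liminf-rule, it is in $d$ at every multiple of $\alpha^{k+1}$. It therefore never halts, a contradiction.
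\end{proof}

\begin{lemma}\label{upper}
Every halting run halts before time $\alpha^{n+1}$. Consequently, $\COMP\subseteq L_{\alpha+1}$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that, if a run halts at a time $\geq\alpha^k$, then there are $k$ registers each of which contains $0$ at some time $\leq\alpha^k$. For $k=n+1$ this is impossible, which gives the bound.

The case $k=0$ is trivial. Let the run from $c$ halt at a time $\geq\alpha^{k+1}$. By Lemma \ref{overflow}, some register $R$ overflows at time $\alpha^{k+1}$. So $R$ contains $0$ at that time, but is nonzero on some interval $[\tau,\alpha^{k+1})$ with $\tau<\alpha^{k+1}$. As $\tau+\alpha^k<\alpha^{k+1}$, the induction hypothesis applies to $c_\tau$ and gives $k$ registers that contain $0$ somewhere in $[\tau,\tau+\alpha^k]$. None of them is $R$, so we have $k+1$ registers.

Membership in the set decided by the program can thus be read off at time $\alpha^{n+1}$. By Lemma \ref{definable}, this set is definable.
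\end{proof}

\subsection{Solving games}

We now drop the assumption $L_\alpha\models\ZFm$ and fix some routine programming conventions. Subroutines work in their own scratch registers, which are cleared before each call, and the result is copied to its destination in one step. A loop occupies consecutive lines and begins with its test. After a limit number of passes the machine is therefore back at the test, and a nondecreasing register holds the supremum of its values, unless it overflows. Counting loops thus compare ordinals, compute sums, products and powers, and find least witnesses. Decidable relations are also closed under quantification over $\alpha$: try every value of a counter, and stop when an overflow returns it to $0$.

Put $\pair{x}{y}=(x+y)^2+x+1$. With $z=x+y$ we have $z^2<\pair{x}{y}\leq(z+1)^2$, so $\pair{x}{y}$ determines $z$, then $x$, then $y$. This computable pairing function is strictly increasing in $y$ and exceeds both arguments, so it can be inverted by a bounded search. We identify finite strings of ordinals with their codes: the empty string is $0$, and $w$ followed by $x$ is $\pair{w}{x}$. Appending and removing a last letter are computable. Hence so are the usual finite operations on strings, such as parsing and substitution.

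\begin{defini}
A \emph{game} is a relation $\to$ on $\alpha$ with no infinite chain $a_0\to a_1\to\cdots$. Recursively, a position $a$ is \emph{winning} if $a\to c$ for some losing $c$, and \emph{losing} otherwise. The game is \emph{decidable} if $\to$ is. It is \emph{bounded} if there is a computable $b:\alpha\to\alpha$ such that $a\to c$ implies $c<b(a)$.
\end{defini}

\begin{lemma}\label{search}
The set of winning positions of a bounded decidable game is decidable.
\end{lemma}
\begin{proof}
A \emph{play} is a string $s=(a_0,\dots,a_k)$ with $a_0\to\dots\to a_k$. Let $v(s)=1$ if $a_k$ is winning, and $v(s)=0$ otherwise. The \emph{children} of $s$ are the plays $\pair{s}{c}$ with $a_k\to c$. They lie strictly between $s$ and $B(s):=\pair{s}{b(a_k)}$, and $v(s)=1$ if and only if $v(z)=0$ for some child $z$.

On input $a$, put $S:=\pair{0}{a}$ and $Z:=S+1$, and run this program.
\begin{enumerate}
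\item[(1)] If $Z=B(S)$, put $V:=0$ and go to (3).
\item[(2)] If $Z$ is a child of $S$, put $S:=Z$. In either case, put $Z:=Z+1$ and go to (1).
\item[(3)] Put $Z:=S+1$, then delete the last letter of $S$. If now $S=0$, halt with output $V$. Otherwise, go to (1) if $V=1$, and if $V=0$, put $V:=1$ and go to (3).
\end{enumerate}

\noindent\textbf{Claim}: Let $s$ be a play. Started at (1) with $(S,Z)=(s,s+1)$, the machine reaches (3) with $S=s$ and $V=v(s)$, and until then $S,Z\geq s$.

\medskip
For $s=\pair{0}{a}$, the claim shows that the output is correct. We prove it by well-founded induction, assuming it for the children of $s$. Say that \emph{round $z$} starts when the machine is at (1) with $(S,Z)=(s,z)$.

Consider round $z$, where $s<z<B(s)$. If $z$ is not a child of $s$, then (2) starts round $z+1$. If it is a child, then (2) produces $(S,Z)=(z,z+1)$. By induction, the machine reaches (3) with $S=z$ and $V=v(z)$, and (3) produces $(S,Z)=(s,z+1)$. If $v(z)=1$, round $z+1$ starts. If $v(z)=0$, the machine goes to (3) with $S=s$ and $V=1=v(s)$, as claimed. In all cases,
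\[
S\geq s\quad\text{and}\quad Z\geq z\quad\text{throughout round }z. \tag{$*$}
\]

Now let $\lambda\in(s,B(s)]$ be a limit, and suppose that all rounds $z\in(s,\lambda)$ take place. Consider the supremum of their starting times. Round $z$ starts with $(S,Z)=(s,z)$, so by $(*)$ the inferior limits of $S$ and $Z$ are $s$ and $\lambda<\alpha$. The active line is the first line of (1), as it is the least line of the loop and occurs cofinally often. Thus round $\lambda$ starts. (The value of $V$ is immaterial here, since $V$ is set just before each jump to (3).)

Hence either a child $z$ with $v(z)=0$ is found, or there is none and round $B(s)$ starts. In the latter case, (1) leads to (3) with $S=s$ and $V=0=v(s)$.
\end{proof}

\subsection{Truth as a game}

We write formulas without equality, which is definable over transitive sets by extensionality. The only connective is $\phi\mid\psi$ (``not both''), and the only quantifier is $Qx\,\phi$ (``$\phi$ fails for some $x$''). The usual connectives and quantifiers are abbreviations.

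By recursion on $\beta\leq\alpha$, a \emph{$\beta$-formula} is an $\in$-formula in which terms of levels below $\beta$ may occur as constants. For $\beta<\alpha$, a \emph{term of level $\beta$} is an expression $\{x:\phi\}_\beta$, where $\phi$ is a $\beta$-formula with no free variable other than $x$. It denotes $\{u\in L_\beta:L_\beta\models\phi(u)\}$. By the definition of the $L$-hierarchy, the terms of levels below $\beta$ denote exactly the elements of $L_\beta$. For example, $\hat\iota:=\{x:x\text{ is an ordinal}\}_\iota$ denotes $\iota$.

Expressions are strings. We use the letters $\pair{0}{m}$, $m\in\omega$, for logical symbols, variables and a symbol for $\alpha$, and the letter $\pair{1}{\beta}$ for an ordinal $\beta<\alpha$. So every term is larger than its level. In the other direction, $\delta(\beta):=(\beta+\omega)^\omega$ is closed under sums and products, and therefore
\[
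\text{an expression mentioning only ordinals $\leq\beta$ is less than }\delta(\beta). \tag{$\dagger$}
\]
If $\alpha>\omega$, then $\delta$ maps $\alpha$ into $\alpha$ and is computable with parameter $\omega$.

The \emph{truth game} is played on the expressions $(\beta,\sigma)$, where $\beta\leq\alpha$ and $\sigma$ is a $\beta$-sentence; other ordinals have no moves. The moves are:
\begin{enumerate}
\item[(i)] from $(\beta,\phi\mid\psi)$ to $(\beta,\phi)$ and to $(\beta,\psi)$;
\item[(ii)] from $(\beta,Qx\,\phi)$ to $(\beta,\phi(t))$, for each term $t$ of level below $\beta$;
\item[(iii)] from $(\beta,s\in t)$ to $(\gamma,\neg\theta)$, where $\gamma<\beta$ is the larger of the levels of $s$ and $t$, and
\[
\theta:=\exists y\,\bigl(t_\gamma(y)\wedge\forall z\,(z\in y\leftrightarrow s_\gamma(z))\bigr).
\]
\end{enumerate}
Here $y,z$ are the first unused variables. For a term $r$, the $\gamma$-formula $r_\gamma(z)$ is $z\in r$ if $r$ has level below $\gamma$, and is $\phi(z)$ if $r=\{x:\phi\}_\gamma$.

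\begin{lemma}\label{truth}
The truth game is a decidable game, and $(\beta,\sigma)$ is winning if and only if $L_\beta\models\sigma$.
\end{lemma}
\begin{proof}
Recognizing a move is a finite syntactic check. Each move either lowers $\beta$, or keeps $\beta$ and lowers the number of connectives and quantifiers outside terms. So there is no infinite chain, and the equivalence follows by induction. Cases (i) and (ii) are immediate. In (iii), $s$ and $t$ denote subsets of the transitive set $L_\gamma$, and $s_\gamma$ and $t_\gamma$ define these subsets over $L_\gamma$. Hence $L_\gamma\models\theta$ if and only if $s\in t$ is true.
\end{proof}

\begin{lemma}\label{lower}
Let $\alpha>\omega$. For each $\alpha$-formula $\phi$, the relation $L_\alpha\models\phi(t_1,\dots,t_k)$ on terms is decidable. Consequently, $L_{\alpha+1}\cap\Pow(\alpha)\subseteq\COMP$.
\end{lemma}
\begin{proof}
Restrict the truth game to the positions $(\beta,\sigma)$ with $\beta<\alpha$. By $(\dagger)$, the moves from $(\beta,\sigma)$ are bounded by $\delta(\beta)$, so Lemma \ref{search} applies. We can therefore decide $s\in t$ by solving $(\beta,s\in t)$, where $\beta$ is the least ordinal above both levels. This treats atomic $\phi$. The general case follows, as decidable relations are closed under Boolean operations and quantification over $\alpha$. For the last statement, substitute $\hat\iota$ into a formula defining the given set.
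\end{proof}

\begin{thm}\label{left}
If $L_\alpha\models\ZFm$, then $\COMP=L_{\alpha+1}\cap\Pow(\alpha)$.
\end{thm}
\begin{proof}
The axiom of Infinity gives $\alpha>\omega$. Apply Lemmas \ref{upper} and \ref{lower}.
\end{proof}

\subsection{The singular case}

For the converse, we show that the bound in Lemma \ref{search} becomes unnecessary when $\ZFm$ fails.

\begin{defini}[\cite{C}]
$\alpha$ is \emph{ITRM-singular} if there are $\rho<\alpha$ and a computable $f$ such that $f[\rho]$ is unbounded in $\alpha$.
\end{defini}

\begin{lemma}\label{singular}
If $\alpha>\omega$ and $L_\alpha\not\models\ZFm$, then $\alpha$ is ITRM-singular.
\end{lemma}
\begin{proof}
Like every limit level above $\omega$, $L_\alpha$ satisfies Extensionality, Foundation, Pairing, Union, Infinity and $\Delta_0$-Separation. Collection would give full Separation: for arguments ranging over a given set, it lets us bound the quantifiers of a formula one by one, from the outside in. So Collection fails. Thus there are $X\in L_\alpha$ and $\phi$ with $L_\alpha\models\forall x\in X\,\exists y\,\phi(x,y)$ such that no $L_\eta$ with $\eta<\alpha$ contains witnesses for all $x\in X$.

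Choose $\beta<\alpha$ with $X\subseteq L_\beta$, and let $\rho=\delta(\beta)$. By $(\dagger)$, each element of $X$ is denoted by a term below $\rho$. If $\iota$ is a term denoting an element of $X$, let $f(\iota)$ be the least term $u$ with $L_\alpha\models\phi(\iota,u)$; otherwise let $f(\iota)=0$. By Lemma \ref{lower}, $f$ is computable. Terms are larger than their levels, so if $f[\rho]\subseteq\eta<\alpha$, then $L_\eta$ would contain all the required witnesses. Hence $f[\rho]$ is unbounded.
\end{proof}

\begin{lemma}\label{unbounded}
If $L_\alpha\not\models\ZFm$, then the set of winning positions of every decidable game is decidable.
\end{lemma}
\begin{proof}
Suppose $\alpha>\omega$, and take $f$ and $\rho$ from Lemma \ref{singular}. Split each move into three: the player announces $\iota<\rho$, the opponent passes, and the player makes a move below $f(\iota)$. Formally, the new game is played on strings, with moves
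\[
(a)\ \to\ (a,\iota)\ \to\ (a,\iota,0)\ \to\ (c)
\]
for $\iota<\rho$, where the last move requires $a\to c$ and $c<f(\iota)$. This game is decidable and bounded. As $f[\rho]$ is unbounded, $(a)$ is winning if and only if $(c)$ is losing for some $c$ with $a\to c$. By induction, $(a)$ is winning if and only if $a$ is. Now apply Lemma \ref{search}.

If $\alpha=\omega$, use the program of Lemma \ref{search} with the test $Z=0$ in (1). Its verification is unchanged, except that in the Claim and in $(*)$ the register $Z$ may also be $0$, and the only limit round is $\lambda=\omega$. There the inferior limit of $Z$ is $0$ or $\omega$. Either way $Z$ contains $0$, so the test succeeds exactly when all children have been tried.
\end{proof}

\begin{thm}\label{right}
If $L_\alpha\not\models\ZFm$, then $\COMP\not\subseteq L_{\alpha+1}$.
\end{thm}
\begin{proof}
Let $D$ be the set of $\iota<\alpha$ that code an $\alpha$-formula $\phi(x)$ such that $(\alpha,\phi(\hat\iota))$ is losing in the truth game. By Lemmas \ref{truth} and \ref{unbounded}, $D$ is decidable. Suppose that $D$ is defined over $L_\alpha$ by an $\alpha$-formula $\psi(x)$, and let $e$ be its code. Then, by Lemma \ref{truth},
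\[
e\in D\iff L_\alpha\not\models\psi(\hat e)\iff e\notin D,
\]
which is absurd. So $D\notin L_{\alpha+1}$.
\end{proof}

Theorems \ref{left} and \ref{right} together prove Theorem \ref{main}.

\section{Conclusion and Further Work}

A single search procedure accounts for the computability of truth in both halves of Theorem \ref{main}. Below level $\alpha$ the truth game is bounded, and at level $\alpha$ a cofinal function makes it so. We have not treated the further results of \cite{C1}, such as the description of $\COMP$ by clockable ordinals in the singular case.

Exponentiation was needed only to ensure $\delta(\beta)<\alpha$. The proof therefore applies to every $\alpha>\omega$ closed under $\xi\mapsto\xi^\omega$, for instance to $\omega^{\omega^\omega}$. Lemma \ref{search} itself needs only closure under sums and products.

\begin{question}
Can the elements of $L_\alpha$ be named economically enough for this proof to cover every multiplicatively closed $\alpha$?
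\end{question}

\end{document}
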